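\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A sharp upper bound on the stable bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two bridge spheres for a link in $S^3$, with $p$ and $q$ bridges, have a common perturbation with $p+q-1$ bridges. The common perturbation can be required to respect the sides of the spheres, and in that form the bound is attained for every $p=q\geq 3$. Consequently, any two bridge spheres for a knot $K$ with the same number of bridges become isotopic after $b(K)-1$ perturbations, where $b(K)$ is the bridge number of $K$.
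\end{abstract}

\maketitle

\section{Introduction}

Any two bridge spheres for a link in $S^3$ have a common perturbation. This goes back to Birman's theorem on plats~\cite{Bi}; see also~\cite{Ha} and~\cite{Zu}. The least number of bridges in a common perturbation is the \emph{stable bridge number} of the two spheres, and the basic problem is to bound it in terms of their bridge numbers. For the corresponding problem on Heegaard splittings, large lower bounds were found in~\cite{Ba}, \cite{HTT} and~\cite{J1}. Linear upper bounds, not known to be sharp, were given by Rubinstein and Scharlemann~\cite{RS} for non-Haken manifolds and by Johnson~\cite{J3} in general.

A bridge sphere cannot always be simplified without first being perturbed~\cite{OT}, and a single knot can have unperturbed bridge spheres with arbitrarily many bridges~\cite{JKOT1}. Johnson and Tomova~\cite{JT} showed that many perturbations may be needed. Exchanging the two sides of a high distance bridge sphere requires roughly doubling the number of bridges, and there are bridge spheres with $2n$ and $2n-1$ bridges whose stable bridge number is at least $3n-4$ even when sides are ignored. We know of no published upper bound that depends only on the two bridge numbers. Here we prove one, with no hypothesis on the link or on the spheres.

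Throughout, a bridge sphere comes with a choice of upper side, and isotopies and perturbations respect this choice.

\begin{thm}\label{thm:main}
Let $\Sigma$ and $\Sigma'$ be bridge spheres for a link $K\subset S^3$, with $p$ and $q$ bridges. Then $\Sigma$ and $\Sigma'$ have a common perturbation with $p+q-1$ bridges.

More precisely, number the components $K_1,\dots,K_r$ in any order, and suppose that $K_i$ has $p_i$ bridges with respect to $\Sigma$ and $q_i$ with respect to $\Sigma'$. Then there is a common perturbation with $p_1+q_1-1$ bridges on $K_1$ and $p_i+q_i$ bridges on $K_i$ for $i>1$.
\end{thm}

Taking $\Sigma'$ to be minimal, we find that the number of perturbations needed is bounded in terms of the knot alone.

\begin{cor}\label{cor:standard}
Let $K$ be a knot with bridge number $b(K)$. For every $n$, any two $n$-bridge spheres for $K$ become isotopic after each is perturbed $b(K)-1$ times.
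\end{cor}

For the unknot this is Otal's uniqueness theorem~\cite{Ot}, which we do not use. The lower bound of Johnson and Tomova shows that neither statement can be improved in general.

\begin{cor}\label{cor:sharp}
For every $n\geq3$ there is a knot with two $n$-bridge spheres whose stable bridge number is exactly $2n-1$.
\end{cor}

The two spheres in Corollary~\ref{cor:sharp} differ only in the choice of upper side. In~\cite{JT} the value for these examples is stated as $2n$; we explain the difference in Remark~\ref{rmk:flip}. We make no claim of sharpness when sides are ignored.

To prove the theorem we represent $\Sigma$ and $\Sigma'$ by sweep-outs $f$ and $g$ and move a level sphere of $f$ across $S^3$, using $g$ as the height function behind it and $f$ ahead of it. This keeps the number of maxima of $K$ at most $p+q$, but the level surfaces may acquire genus. To prevent that, we replace $f$ by $-f$ on certain parts of the ball ahead of the moving sphere. The new critical points on $K$ are paid for by critical points of $g|_K$ that are not yet in use. The construction produces a foliation rather than a function, and we carry it out on the Reeb complex of the map $(f,g)$.

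Viewing the Rubinstein--Scharlemann graphic through the stable map $(f,g)$ is due to Kobayashi and Saeki~\cite{KS}. Johnson~\cite{J2} and Takao~\cite{Ta} used paths of functions built from such a map to bound stable genus in terms of the singularities of the graphic. Our argument that the foliations come from functions is a combinatorial form of Haefliger's disk argument, in the style of Sieradski~\cite{Si} and Bestvina--Brady~\cite{BB}.

Section~\ref{sec:prel} describes the Reeb complex. In Section~\ref{sec:patterns} we define patterns on this complex and associate a bridge sphere to each regular pattern, and in Section~\ref{sec:local} we determine the effect of local changes. In Section~\ref{sec:walls} we construct a family of patterns running from $f$ to $g$ and count its bridges. The results above are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{Bridge spheres and perturbations}
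A \emph{bridge sphere} for $K$ is a sphere, transverse to $K$, that divides $S^3$ into a lower and an upper ball, each meeting $K$ in simultaneously boundary parallel arcs. The arcs in the upper ball are the \emph{bridges}. Two bridge spheres are \emph{isotopic} if they are isotopic through bridge spheres for $K$. A \emph{perturbation} adds one bridge by introducing a small zigzag where $K$ crosses the sphere.

Up to isotopy, the result of a perturbation depends only on the component of $K$ that is perturbed, because the zigzag can be slid along that component. See~\cite{JKOT2} for a detailed treatment in the case of knots.

\subsection{Spherical functions}
Let $H$ be a Morse function on $S^3$ with $n_j$ critical points of index $j$. Suppose none of them lies on $K$ and $H|_K$ is Morse. We call $H$ \emph{spherical} if $n_0-n_1=1$.

Choose a generic gradient-like vector field that is tangent to $K$ away from the critical points of $H|_K$. The \emph{lower spine} consists of the critical points of index $0$, the descending arcs of those of index $1$, and a descending trajectory from each local minimum of $H|_K$. The \emph{upper spine} is the lower spine of $-H$. By the usual rearrangement of critical points, the region between regular neighborhoods of the two spines is a product in which $K$ is vertical. The lower spine is connected and has Euler characteristic $n_0-n_1$. Thus for spherical $H$ it is a tree, and the boundary of its regular neighborhood is a bridge sphere $S(H)$. This sphere has one bridge for each local maximum of $H|_K$.

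\begin{lemma}\label{lem:morse}
The isotopy class of $S(H)$ does not depend on the vector field. Moreover:
\begin{enumerate}
\item It is unchanged along a path of spherical functions, and by the birth, away from $K$, of a pair of critical points of indices $0,1$ or $2,3$.
\item The birth of a pair of critical points of $H|_K$ changes it by a perturbation.
\item Suppose spherical functions $H$ and $H'$ agree outside a compact subset of $H^{-1}(a,b)=H'^{-1}(a,b)$, where $a$ and $b$ are regular values. Suppose that in this slab both are monotone on the arcs of $K$, and that their critical points there all have index at most $1$, or all have index at least $2$. Then $S(H)$ is isotopic to $S(H')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a generic path of functions and vector fields the spines remain disjoint and change by isotopies and edge slides. A birth as in (1) expands one spine by an edge. None of these operations changes the regular neighborhoods, up to isotopy. Statement (2) is the definition of a perturbation. In (3), the slab with a neighborhood of $K$ removed is a union of compression bodies, and the two functions give two handle decompositions of it. These differ by handle slides and by births and deaths of the kind in~(1).
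\end{proof}

\subsection{Sweep-outs}\label{sub:sweep}
Fix $K$, $\Sigma$ and $\Sigma'$ as in Theorem~\ref{thm:main}. Choose spherical functions $f$ and $g$, each with just two critical points, such that $S(f)=\Sigma$ and $S(g)=\Sigma'$. We take $f$ to be the standard height function on the round sphere. By raising a bridge, we arrange that the highest point of $K$ for each function lies on $K_1$.

Each function then has a superlevel set that is a ball meeting $K$ in one unknotted arc of $K_1$. For $f$ we may take this ball to be a small round cap. Both balls are regular neighborhoods of points of $K_1$, so an isotopy preserving $K$ carries one to the other. Without changing $S(g)$ we may therefore assume that they coincide and that $g=f$ on this cap. Let $m\in K_1$ be the highest point of $K$.

Now change $g$ slightly so that, on a smaller cap containing $m$ in its interior, it is a linear function independent of $f$. Do this in such a way that $m$ remains the highest point of $K$ for $g$, and $df$ and $dg$ are independent at $m$. Let $o$ be the maximum of $g$ on $S^3$. It is close to the maximum of $f$, and caps are convex, so
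\begin{equation}\label{eq:top}
\text{on the geodesic from $m$ to $o$, $g$ increases and $f\geq f(m)$.}
\end{equation}
Subject to these conditions we put $(f,g)\colon S^3\to\R^2$ and $K$ in general position. We picture $f$ as increasing to the right and $g$ as increasing upward.

\subsection{The Reeb complex}\label{sub:reeb}
Let $Z$ be the space of components of fibers of $(f,g)$, and let $\pi\colon S^3\to Z$ be the quotient map. We write $f$, $g$, $m$ and $o$ also for the corresponding functions and points on $Z$. Since $\pi$ has connected fibers, $Z$ is simply connected. For the same reason the level sets of $g$ in $Z$, being quotients of spheres, are trees.

The space $Z$ is a finite $2$-complex whose sheets are immersed in the plane by $(f,g)$. Its other local models are the following~\cite{KLP,Le}; see also~\cite{CT} and \cite[Section~1.2]{IK}.
\begin{itemize}
\item A \emph{boundary edge} has one sheet. It comes from a definite fold.
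\item A \emph{branch edge} has three sheets, two of which map to the same side of the edge. It comes from an indefinite fold, and the preimage of a small transverse tripod is a pair of pants.
\item Near a \emph{crossing}, $Z$ consists of a disk containing two transverse lines, with a half-disk, called a \emph{page}, attached along each line. The disk maps homeomorphically into the plane.
\item At a \emph{double vertex} four branch edges $e_1,\dots,e_4$ meet. There is one sector between $e_1$ and $e_2$ and one between $e_3$ and $e_4$. There are also four \emph{outer} sectors, two between $e_1$ and $e_3$ and two between $e_2$ and $e_4$.
\item At a \emph{cusp} a boundary edge and a branch edge leave in the same direction. A narrow sector lies between them, and a wide sector wraps around the cusp from the branch edge to itself.
\end{itemize}

A boundary or branch edge can have a vertical or horizontal tangent only at a critical point of $f$ or $g$. In particular both functions are monotone on every branch edge. A vertical or horizontal line through a double vertex cannot run through the two non-outer sectors, for then a level sphere would contain a twice-punctured torus. Hence $f$ and $g$ are also monotone on each arc $e_i\cup e_j$ with $i\leq2<j$. We call these arcs, as well as the two lines at a crossing, \emph{through-arcs}.

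By creating a pair of cusps if necessary, we may assume that no boundary edge is a closed circle. We then enlarge $K$ to a generic link $L$ so that the graph
\[
G=(\text{boundary edges})\cup(\text{branch edges})\cup\pi(L)
\]
cuts $Z$ into open disks, which we call \emph{regions}. To do so, choose arcs that cut the existing complementary surfaces into disks, with ends on branch edges or on $\pi(K)$ and away from $o$. Extend each arc slightly, replace it by a thin closed curve around it, and lift that curve to $S^3$. The new components of $L$ serve only to subdivide $Z$, and all bridge spheres below are bridge spheres for $K$.

The edges of $G$ in $\pi(L)$ are \emph{link edges}. They have two sheets. A point where $\pi(L)$ crosses itself or a branch edge is again called a crossing. It has the model above, except that a line in $\pi(L)$ has no page. The point $m$, where the image of $K$ has a sharp corner, is treated as an interior point of a link edge.

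\section{Patterns and their bridge spheres}\label{sec:patterns}

Subdivide $G$ at finitely many points and orient each of the resulting segments. A \emph{turn} is a place on the boundary circuit of a region where two consecutive segments both point toward, or both point away from, their common endpoint.

\begin{defin}
A \emph{pattern} is such an orientation together with a labeling of each turn as \emph{convex} ($+1$) or \emph{concave} ($-1$), satisfying two conditions.
\begin{enumerate}
\item[(P1)] The labels around each region add up to $2$.
\item[(P2)] At each point $v\in G$, the graph whose vertices are the ends of segments at $v$, and whose edges are the convex turns at $v$, is a forest.
\end{enumerate}
A piecewise smooth function $h\colon Z\to\R$ \emph{realizes} the pattern if it increases along the oriented segments and its level curves foliate each region without singularities, as follows. At a convex turn $h$ has a local extremum on the region, at a concave turn a level curve touches the boundary from inside, and elsewhere the level curves cross the boundary.
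\end{defin}

\begin{thm}\label{thm:realize}
Every pattern has a realization, and any two of its realizations are joined by a path of realizations.
\end{thm}

\begin{proof}
Regard each region as the interior of a round disk mapping to $Z$. Along the boundary circle the pattern prescribes a nonzero covector field, up to a contractible choice. The field is positive on the oriented segments, and at each turn it points inward or outward as the label dictates. By the Poincar\'e--Hopf formula, (P1) says that this field extends over the disk without zeros. The extension is unique up to homotopy, and its kernel is a cooriented foliation.

A \emph{tiling} for these foliations is a finite graph containing $G$, with the added edges transverse to the foliations, that cuts the regions into disks each foliated like a convex disk by parallel lines. Tilings exist, as one sees by subdividing finely. Orient the added edges by the coorientation. Every tile then has one source corner and one sink corner. Call its other corners \emph{passing} corners.

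At a vertex $v$ of the tiling, the source corners contain no cycle of the link of $v$. Indeed, inside a region they form an arc. At a point of $G$, a chain of source corners can run all the way across a sector only if that sector has a convex turn at $v$, so (P2) applies. The same holds for sink corners.

We claim that the tiling has no directed cycle. Otherwise take a simple one, of length $n$. Since $Z$ is simply connected, it bounds a van Kampen diagram, which we take to have the least number of faces. This diagram is a disk, and the link of each of its interior vertices is immersed in the link of the image vertex. Suppose it has $E$ edges, $F$ faces and $V$ interior vertices. By Euler's formula, the number of passing corners in it is
\[
(2E-n)-2F=2V+n-2.
\]
On the other hand, the number at an interior vertex is even, and it is nonzero by the preceding paragraph. The number at a boundary vertex is odd. So the total is at least $2V+n$, a contradiction.

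We can therefore assign heights to the vertices that increase along every edge. Extending monotonically over the edges, and as a height function over each tile, gives a realization.

The realizations obtained in this way from a given tiling form a path connected set: the admissible functions on the graph form a convex set, and the extension over a tile is unique up to isotopy. Two tilings for the same foliations can be put in general position. Their union is then a tiling, and a realization obtained from the union is obtained from both. A tiling remains a tiling under a small change of the foliations. Finally, every realization is obtained from a tiling for its own level foliations. Since any two choices of foliations are homotopic, the second assertion follows.
\end{proof}

A \emph{reversal} is an interior point of an edge of $G$ at which the orientation changes. It is a minimum or a maximum, and it gives one turn in each sheet along the edge.

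\begin{defin}
A pattern is \emph{regular} if the following hold.
\begin{itemize}
\item At a crossing each line is oriented straight through, and the two resulting turns are convex.
\item At a double vertex or a cusp, the orientations and labels are those of $f$ or of $-f$.
\item At a reversal on a link edge or a branch edge, exactly one turn is convex. We say that the reversal is \emph{marked} on the sheet containing that turn.
\end{itemize}
A reversal on a boundary edge may be convex or concave.
\end{defin}

The functions $f$ and $g$ realize regular patterns $P_f$ and $P_g$.

Let $h$ realize a regular pattern. Away from the reversals, $h$ is locally equivalent, by an isotopy respecting $G$, to a linear combination of $f$ and $g$ that is monotone on the nearby edges. There $h\circ\pi$ is equivalent to a function with no critical points, either on $S^3$ or on $L$. We can therefore smooth $h\circ\pi$ to a Morse function $H$ in which the reversals contribute as follows.

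A reversal on a link edge gives one critical point of $H|_L$ and none of $H$. A reversal on a boundary edge gives a critical point of $H$, of index $0$ or $3$ if it is convex and of index $1$ or $2$ if it is concave. Over a reversal on a branch edge, $S^3$ is a product $Y\times[-1,1]$ with $Y$ a pair of pants. Here we take, up to a constant,
\begin{equation}\label{eq:pants}
H(w,z)=\pm\bigl(z^2+u(w)\bigr),
\end{equation}
where $u$ is small, has a single saddle, is largest on the boundary curve in the marked sheet, and is smallest on the other two. This gives one critical point, of index $1$ at a minimum and $2$ at a maximum.

\begin{lemma}\label{lem:sphere}
For a regular pattern $P$ the function $H$ is spherical, and the isotopy class $S(P)$ of $S(H)$ depends only on $P$. The number of bridges of $S(P)$ on $K_i$ is half the number of reversals along $\pi(K_i)$. Also $S(P_f)=\Sigma$ and $S(P_g)=\Sigma'$.
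\end{lemma}

\begin{proof}
Add (P1) over all regions. The turns at a vertex of $G$ contribute the same amount in every regular pattern. A reversal contributes $0$ on a link edge, $+1$ if it gives a critical point of index $0$ or $3$, and $-1$ if it gives one of index $1$ or $2$. Hence $n_0+n_3-n_1-n_2$ is the same for all regular patterns, and comparison with $P_f$ shows that it equals $2$. Since $n_0-n_1+n_2-n_3=0$, we get $n_0-n_1=1$. Independence of the realization follows from Theorem~\ref{thm:realize} and Lemma~\ref{lem:morse}(1). The remaining statements are immediate.
\end{proof}

\section{Local changes of a pattern}\label{sec:local}

Let $U$ be a small neighborhood of a point $v\in G$. The components of $U-G$ are its \emph{sectors}. The \emph{sum} of a sector is the sum of the labels of all turns in it, including those at reversals on its sides.

\begin{thm}\label{thm:local}
Let $P$ and $P'$ be regular patterns that agree outside $U$ and have the same sum in every sector of $U$. Assume one of the following.
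\begin{enumerate}
\item[(a)] $v$ is interior to a link edge or a boundary edge.
\item[(b)] $v$ is interior to a branch edge, and each pattern has at most one reversal in $U$.
\item[(c)] $v$ is a cusp, $P$ has no reversal in $U$, and $P'$ has at most one on each edge in $U$.
\item[(d)] $v$ is a double vertex or a crossing, and each pattern has at most one reversal on each through-arc in $U$.
\end{enumerate}
Then $S(P)$ and $S(P')$ are obtained from a single bridge sphere by perturbations, possibly none.
\end{thm}

\begin{proof}
\textbf{Case 1:} $v$ is interior to an edge. In (b) the sector sums determine the marked sheet, so $P$ and $P'$ differ only by sliding a reversal along the edge.

In (a), record the labels of the reversals in $U$ on one fixed side of the edge. Deleting two adjacent reversals with opposite labels leaves a regular pattern. A realization of the original pattern is obtained from one of the shorter pattern by introducing a small zigzag along the edge. On a link edge this is the birth of two critical points of $H|_L$. On a boundary edge it is the birth of critical points of indices $0,1$ or $2,3$. By Lemma~\ref{lem:morse} it perturbs the bridge sphere or leaves it unchanged. After all possible deletions the remaining labels are equal to one another, so they are determined by their sum. Thus $P$ and $P'$ reduce to the same pattern.

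\medskip
In the remaining cases we show that $S(P)$ and $S(P')$ are isotopic.

\medskip
\textbf{Case 2:} $v$ is a cusp. By symmetry suppose that both edges point away from $v$ in $P$. If $P'\neq P$, then $P'$ has a minimum on each edge. The sum in the wide sector shows that the minimum on the branch edge is marked on one of its two sides in that sector. The sum in the narrow sector then shows that the minimum on the boundary edge is convex. Starting from a realization of $P$, we realize $P'$ by making a small dip on each edge close to $v$, the deeper one on the boundary edge. This adds critical points of indices $0$ and $1$ in a thin slab, and Lemma~\ref{lem:morse}(3) applies.

\medskip
\textbf{Case 3:} $v$ is a double vertex. If $P$ and $P'$ have the same orientations at $v$, they have reversals on the same edges. Each outer sector meets at most one reversal, so the sums determine the marks and the patterns are the same.

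Otherwise each $e_i$ has a reversal in exactly one of the patterns. By the hypothesis on through-arcs we may suppose that $P$ has reversals on $e_1,e_2$ and $P'$ on $e_3,e_4$. All four are of the same kind, say minima. The sum in the sector between $e_1$ and $e_2$ shows that exactly one reversal of $P$ is marked on that sector, so the other is marked on an outer sector. The same holds for $P'$ with $e_3$ and $e_4$. The outer sector involved is the same for both patterns, since it is the only one with sum $+1$.

Let $P_0$ agree with $P$ outside $U$ and have all four edges pointing away from $v$. Label the turns at $v$ convex in that outer sector and in the two non-outer sectors, and concave in the other three. The sector sums are unchanged and the convex turns form a path, so $P_0$ is a pattern. Realize it by Theorem~\ref{thm:realize}. Small dips on $e_1$ and $e_2$, the deeper one at the reversal marked on the sector between them, give a realization of $P$. Dips on $e_3$ and $e_4$ give a realization of $P'$. The resulting Morse functions differ only in a thin slab, where all their critical points have index $1$. Again Lemma~\ref{lem:morse}(3) applies.

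\medskip
\textbf{Case 4:} $v$ is a crossing. Choose coordinates $(x,y)$ on the disk $R$ of the local model so that the two lines $\ell_1$ and $\ell_2$ are the $x$-axis and the $y$-axis. Let $d_i=\pm1$ be the direction of $\ell_i$ at $v$. If $\ell_i$ has a reversal, define four more numbers:
\begin{itemize}
\item $t_i$ is $+1$ for a minimum and $-1$ for a maximum;
\item $a_i$ is the sign of its position on $\ell_i$, so that $d_i=-a_it_i$;
\item if it is marked on a side of $\ell_i$ in $R$, then $b_i$ is the sign of the other coordinate on that side, and $c_i=0$;
\item if it is marked on the page, then $b_i=0$ and $c_i=1$.
\end{itemize}
If $\ell_i$ has no reversal, put $a_i=b_i=c_i=0$. The presence of a reversal and the number $t_i$ are determined by the orientations outside $U$, and $c_i$ is determined by the sum in the page. So these are the same for $P$ and $P'$.

Add the sums of the four quadrants, weighted in turn by the signs of $xy$, of $x$ and of $y$. The results are twice the numbers
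\begin{equation}\label{eq:sums}
d_1d_2+a_1b_1+a_2b_2,\qquad b_2-a_1c_1,\qquad b_1-a_2c_2,
\end{equation}
which are therefore the same for $P$ and $P'$. We use them to reduce to two moves.

Suppose first that no reversal marked on a page changes its side of $v$. Then $b_1$ and $b_2$ are unchanged. If neither $a_i$ changes, the patterns are the same. If only $a_1$ changes, then \eqref{eq:sums} gives $d_1d_2+a_1b_1=0$, that is, $d_2=t_1b_1$. In this situation the two patterns are given near $v$ by
\begin{equation}\label{eq:move1}
h_\tau=t_1(x-\tau)^2+d_2\,y
\end{equation}
for small $\tau$ of opposite signs. The case where only $a_2$ changes is symmetric. If both change, then $a_1b_1+a_2b_2=0$, so $d_1d_2+a_ib_i=0$ for one value of $i$. Move that reversal across $v$ as in \eqref{eq:move1}. This changes the sign of $d_1d_2$, so the other can then be moved in the same way.

Suppose next that the reversal on $\ell_1$ is marked on the page and changes sides. By \eqref{eq:sums}, $b_2=a_1$ in both patterns, and the first number in \eqref{eq:sums} equals $a_1a_2(t_1t_2+1)$. If $t_1=t_2$, it follows that $a_1a_2$ is unchanged. If $t_1=-t_2$, then $d_1d_2+a_2b_2=0$, so the reversal on $\ell_2$ may be moved across $v$ by the first move, and we may again assume that $a_1a_2$ is unchanged. The two patterns are now given near $v$ by the indefinite quadratic function
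\begin{equation}\label{eq:move2}
h_\tau=t_1(x-\tau)^2+4a_1a_2t_2\,(x-\tau)y+t_2y^2
\end{equation}
for small $\tau$ of opposite signs.

In both moves, extend $h_\tau$ over the pages with the prescribed labels. At $\tau=0$ the sector sums are the same as for $\tau\neq0$, and the convex turns at $v$ form a path. This path consists of two adjacent quadrants in \eqref{eq:move1}. In \eqref{eq:move2} it consists of the page of $\ell_1$, together with two opposite quadrants if $t_1=t_2$. So $h_0$ defines a pattern, which has a global realization by Theorem~\ref{thm:realize}. After an isotopy this realization has the form $h_0$ near $v$, up to a constant, and we may carry out the deformation $h_\tau$ there.

It remains to lift $h_\tau$ to a path of Morse functions. Up to an isotopy of $\pi$, the part of $S^3$ over $U$ is built from $R\times S^1$ as follows. The lines lift to disjoint arcs $\ell_i\times\{\theta_i\}$. If $\ell_i$ lies in $\pi(L)$, its lift is an arc of $L$. Otherwise a thin tube around the lift is removed, and the product of the page with a circle is glued to the boundary of the tube. At a reversal not marked on the page, the critical point \eqref{eq:pants} is the one created where the core of the tube has its extremum, and its model does not depend on the direction in which the core bends. Such a tube can therefore be moved like a strand of $L$, provided its core keeps the same number of nondegenerate extrema.

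For \eqref{eq:move1}, the function on $R\times S^1$ has no critical points, and near $v$ the lift of $\ell_1$ has one extremum and the lift of $\ell_2$ has none, for all $\tau$. This gives the required path.

For \eqref{eq:move2}, complete the square to write $h_\tau=t_1(z^2-\lambda y^2)$ with $\lambda=4-t_1t_2>0$. If we ignore $\ell_2$, filling in its tube if it has one, we are in the model \eqref{eq:pants} for the reversal on $\ell_1$. The lift of $\ell_2$ lies over an arc of $Y$ joining the two unmarked boundary curves, and varying $\tau$ translates it in the $z$ direction. Choose $u$ to equal $-\lambda y^2$ along this arc and to have its saddle off the arc. Then the lift of $\ell_2$ misses the critical point and has one nondegenerate extremum for every $\tau$. We again obtain a path of spherical functions, and Lemma~\ref{lem:morse}(1) finishes the proof.
\end{proof}

\section{Moving walls and bounds on bridge number}\label{sec:walls}

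\subsection{Walls and cuts}
For $s<f(o)$ define subsets of $Z$ by
\[
A_s=\{f<s\},\qquad W_s=\{f=s\},\qquad B_s=\{f\geq s\}.
\]
We call $W_s$ the \emph{wall}. Let $\Gamma_s$ be the space of components of level sets of $g|_{B_s}$. It is a finite graph, and it is the image of a ball or of $S^3$ under a map with connected fibers, so it is a tree. Give $\Gamma_s$ the path metric induced by $g$, and root it at the image of $o$.

For $x\in B_s$, let $\rho(x)$ be minus the distance from the image of $x$ to the root. Over each open edge of $\Gamma_s$ we have $d\rho=\eps\,dg$, where $\eps=\pm1$. We will use the following observation several times.

\begin{lemma}\label{lem:tree}
On an arc in $B_s$ along which $g$ is strictly monotone, $\rho$ has exactly one local maximum, possibly at an endpoint, and has no interior local minimum.
\end{lemma}

\begin{proof}
The arc maps injectively into the tree $\Gamma_s$. Along an embedded path in a tree, the distance to the root first decreases and then increases.
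\end{proof}

Let $\Lambda$ be a component of a level set of $g|_{B_s}$, other than $\{o\}$. It is a tree. Let $\Lambda_0\subset\Lambda$ be the limit of the level components that approach $\Lambda$ from the direction of the root. This is a subtree, and it equals $\Lambda$ unless $\Gamma_s$ branches at $\Lambda$. We call the closure of $\Lambda-\Lambda_0$ a \emph{cut}, and we direct its arcs toward $\Lambda_0$. The cuts are exactly the places where $\eps$ changes sign: it is $+1$ just below a cut and $-1$ just above. We also direct the arcs of the wall, by increasing $\rho$. Thus they point up where $\eps=+1$ and down where $\eps=-1$.

Call a point of $G$ \emph{special} if it is a vertex, or a local extremum of $f$ or $g$ along an edge. Call $s$ \emph{exceptional} if the wall or a cut passes through a special point, or if two points of $W_s\cap G$ have the same value of $g$. By general position there are finitely many exceptional values, and at each of them only one such coincidence occurs.

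Suppose $s$ is not exceptional. A \emph{fork} is a point $y$ where the wall meets a branch edge that has two sheets on its right. The branch points of $\Gamma_s$ are exactly the level components containing a fork, and each is trivalent. To see this, suppose the edge has negative slope. Just above $y$ the level set of $g|_{B_s}$ has a separate component in each right-hand sheet, and just below $y$ these are joined across the edge. For positive slope, exchange above and below. At all other points of the wall, and in the interior of $B_s$, no level components merge.

Thus a fork gives two \emph{twin} edges of $\Gamma_s$, one for each right-hand sheet, and a third edge. If the third edge leads to the root, there is no cut at this level. If one twin leads to the root, the cut is the half of the level component that enters the other right-hand sheet, and it is directed toward~$y$.

\subsection{The pattern of a wall}
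For nonexceptional $s$, define a covector field on each sheet by
\[
\omega_s=dg\ \text{ on }A_s,\qquad \omega_s=\eps\,df\ \text{ on }B_s.
\]
We remove its discontinuities by one rule, stated in the $(f,g)$-plane. \emph{On crossing a directed arc from its left side to its right side, rotate the covector clockwise, by $\pi/2$ for an arc of the wall and by $\pi$ for an arc of a cut.} For an upward wall this takes $dg$ to $df$, and for a downward wall it takes $-df$ to $dg$, as required.

\begin{lemma}\label{lem:pattern}
The field $\omega_s$ extends to a continuous field without zeros on each region. It determines a regular pattern $P_s$, whose reversals are
\begin{enumerate}
\item[(i)] the local extrema of $g$ along edges in $A_s$,
\item[(ii)] the local extrema of $f$ along edges in $B_s$, and
\item[(iii)] the points of an edge $e$, on the wall or on a cut, at which $\rho|_{e\cap B_s}$ has a local maximum.
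\end{enumerate}
\end{lemma}

\begin{proof}
Inside a region, directed arcs meet only where a cut ends on the wall. There the two arcs of the wall are directed inward and the cut is directed outward. On a small counterclockwise circle the field turns by $\pi-\pi/2-\pi/2=0$, so it extends without a zero.

Orient $G$ so that $\omega_s$ is positive on it. Away from the wall and the cuts, the field is $dg$ or $\pm df$. This gives the reversals (i) and (ii), and regularity at those reversals and at the vertices.

An edge has a reversal wherever it crosses a cut. It has a reversal at the wall exactly when its slope is negative and $\eps=+1$, or its slope is positive and $\eps=-1$. In these two cases $\rho$ decreases as the edge leaves the wall into $B_s$. This gives (iii).

To find the labels, traverse the edge with a given sheet on the left. A turn in that sheet is convex if the field is rotating clockwise, and concave if it is rotating counterclockwise. By our rule, the turn is convex when the directed arc in that sheet points away from the edge, and concave when it points toward the edge. Where a cut crosses a link edge or a branch edge, exactly one of its arcs points away, namely the one leading to $\Lambda_0$. At a reversal on the wall, the wall points away from the edge in the right-hand sheet and toward it in the left-hand sheets. So, except possibly at a fork, exactly one turn is convex.

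Consider a fork $y$ on an edge of negative slope; positive slope is symmetric under $g\mapsto -g$. If neither twin leads to the root, then $\eps=-1$ near $y$ and there is no reversal. Otherwise $\eps=+1$ in the left-hand sheet and in the right-hand sheet that leads to the root. As before, these have a concave and a convex turn respectively. In the remaining sheet, follow the edge from left to right, making a small detour around $y$. We cross first the wall and then the cut, and both are directed toward $y$. The field rotates counterclockwise from $dg$ through $-df$ to $df$. During this rotation by $3\pi/2$ it annihilates a line of negative slope exactly once. We extend the field to the edge by pushing the detour onto it, and obtain a single concave turn.

Thus the regularity conditions hold, and they imply (P2). Condition (P1) holds because $\omega_s$ has no zeros.
\end{proof}

\subsection{Counting bridges}

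\begin{thm}\label{thm:count}
For nonexceptional $s$, the sphere $S(P_s)$ has at most $p_i+q_i$ bridges on $K_i$, and at most $p_1+q_1-1$ on $K_1$.
\end{thm}

\begin{proof}
Regard $A_s$, $B_s$ and $\rho$ as pulled back to $S^3$. Let $g|_{K_i}$ have $\alpha$ critical points in $A_s$ and $\beta$ in $B_s$, so that $\alpha+\beta=2q_i$. Suppose that $K_i$ crosses the wall $2n$ times.

There are $\alpha$ reversals of type (i). Each of the $n$ arcs of $K_i\cap A_s$ contains a minimum of $f$, so there are at most $2p_i-n$ reversals of type (ii).

Let $\mu$ be the number of interior local minima of $\rho$ on $K_i\cap B_s$. On an arc, the local maxima of $\rho$, including those at endpoints, outnumber the interior local minima by one. On a circle the two numbers are equal. So there are at most $n+\mu$ reversals of type (iii). By Lemma~\ref{lem:tree}, every interior local minimum of $\rho$ is a critical point of $g|_{K_i}$. Hence $\mu\leq\beta$, and the total number of reversals is at most
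\[
\alpha+(2p_i-n)+(n+\mu)\leq 2p_i+2q_i.
\]

Now take $i=1$. If $m\in B_s$, then \eqref{eq:top} shows that $\eps=+1$ at $m$. So $m$ is a critical point of $g|_{K_1}$ that is a local maximum of $\rho$, and $\mu\leq\beta-1$. The number of reversals is even, so it is at most $2(p_1+q_1-1)$. If $m\notin B_s$, then $K\subset A_s$, and the number is $2q_1\leq2(p_1+q_1-1)$.
\end{proof}

\subsection{Passing an exceptional value}

\begin{lemma}\label{lem:pass}
If $s$ and $s'$ are nonexceptional and at most one exceptional value lies between them, then $S(P_s)$ and $S(P_{s'})$ are obtained from a single bridge sphere by perturbations, possibly none.
\end{lemma}

\begin{proof}
Between exceptional values the reversals only slide along their edges. So let $s$ and $s'$ be close to an exceptional value $s_*$, on opposite sides of it. Let $U$ be a small neighborhood of the one or two points of $G$ involved in the coincidence.

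We claim that outside $U$ the directed wall and cuts vary by an isotopy. This needs an argument only when two forks reach the same level component $\Lambda$ of $g|_{B_{s_*}}$, so that two branch points of the tree come together. Fix a small $\delta>0$. The level components adjacent to $\Lambda$ at heights $g(\Lambda)\pm\delta$ persist for all parameters near $s_*$, and the root is always reached through the same one, say $E$.

Let $x\in\Lambda$ lie in a region and off the wall, and let $I$ be a vertical segment through $x$ between these two heights. By Lemma~\ref{lem:tree}, $I$ crosses at most one cut, and it crosses one exactly when neither of its ends lies in $E$. In that case the level components on the way from the cut to $E$ all miss $I$. Since $\Lambda$ is a tree, the cut is then directed toward the side of $I$ on which $E$ lies. Neither conclusion depends on the parameter, which proves the claim.

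After an isotopy, then, $\omega_s$ and $\omega_{s'}$ agree outside $U$. Both are without zeros in each sector of $U$, so $P_s$ and $P_{s'}$ have the same sector sums by the Poincar\'e--Hopf formula.

An arc of $G$ on which $f$ and $g$ are both monotone meets $B_s$ in a connected set and has no reversals of type (i) or (ii). By Lemma~\ref{lem:tree} it has at most one reversal. This applies to branch edges, to through-arcs, and to each edge at a cusp. Moreover, the two edges at a cusp leave in the same direction, so on one side of $s_*$ they meet neither the wall nor a cut in $U$. Hence, if $U$ is a neighborhood of one point, Theorem~\ref{thm:local} applies. If the coincidence involves two points, they are not special. Each edge then has at most one reversal in $U$, its labels are determined by the sector sums, and the pattern does not change.
\end{proof}

\section{Common perturbations and flipping}\label{sec:proofs}

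\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N_1=p_1+q_1-1$ and $N_i=p_i+q_i$ for $i>1$. If a bridge sphere $S$ has at most $N_i$ bridges on each $K_i$, let $\widehat S$ be the result of perturbing it until it has exactly $N_i$. By the uniqueness of perturbations, $\widehat S$ is well defined up to isotopy, and it is the same for two such spheres that are perturbations of a single sphere. By Theorem~\ref{thm:count} and Lemma~\ref{lem:pass}, the sphere $\widehat{S(P_s)}$ is defined for all nonexceptional $s<f(o)$ and is independent of $s$.

If $s$ is less than the minimum of $f$, then $B_s=Z$, the tree $\Gamma_s$ is an interval, and $\eps=+1$ everywhere. So $P_s=P_f$ and $S(P_s)=\Sigma$.

If $s$ is slightly less than $f(o)$, then $B_s$ is a half-disk that meets $G$ only in an arc of a boundary edge. The patterns $P_s$ and $P_g$ differ only along this arc, where by (P1) they have the same sum. By Theorem~\ref{thm:local}(a), $\widehat{S(P_s)}=\widehat{\Sigma'}$. Therefore $\widehat\Sigma$ and $\widehat{\Sigma'}$ are isotopic.
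\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:standard}]
Fix a bridge sphere $\Sigma_0$ with $b(K)$ bridges. By Theorem~\ref{thm:main}, any $n$-bridge sphere perturbed $b(K)-1$ times is isotopic to $\Sigma_0$ perturbed $n-1$ times.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
By~\cite{BTY} there is a knot $K$ with an $n$-bridge sphere $\Sigma$ of distance $d\geq4n$, and such a knot is prime~\cite{BS}. Let $\Sigma'$ be $\Sigma$ with its sides exchanged, and let $\Sigma''$ be a common perturbation with $k$ bridges.

Write $\chi$ for the Euler characteristic of a punctured bridge sphere. For a prime knot with $\chi(\Sigma)\leq-4$, Johnson and Tomova~\cite[Theorem~1.1]{JT} prove that
\[
2-\chi(\Sigma'')\geq\min\{2-2\chi(\Sigma),\,d\}.
\]
(The preprint prints a maximum here; the minimum is what the proof gives, and it is all we use.) Since $\chi(\Sigma)=2-2n$ and $\chi(\Sigma'')=2-2k$, this says that $k\geq2n-1$. Theorem~\ref{thm:main} provides a common perturbation with $k=2n-1$.
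\end{proof}

\begin{rmk}\label{rmk:flip}
In \cite[Corollary~1.2]{JT} the same inequality is used to conclude that $2n$ bridges are needed. As computed above it gives only $2n-1$, and one can see directly that $2n-1$ suffice. The usual way to flip a plat is to bend all $2n$ strands into a U and slide the braid around the bend. On a sphere, the plat can first be arranged so that one outermost strand takes no part in the braid. Then only the other $2n-1$ strands have to go around the bend.
\end{rmk}

\end{document}
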